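\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand\Spec{\operatorname{Spec}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\CH{\operatorname{CH}}
\newcommand\El{\operatorname{El}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Sp{\operatorname{Sp}}
\newcommand\Spin{\operatorname{Spin}}
\newcommand\hgt{\operatorname{ht}}
\newcommand\Hpt{H^1_{\mathrm{pt}}}
\newcommand\ty[1]{\mathsf{#1}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fq{\mathfrak{q}}
\newcommand\fa{\mathfrak{a}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Principal bundles on singular affine schemes]{Reduction properties of principal bundles on singular affine schemes}
\author{Claude}
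\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the triviality theorem of Belkale and Fakhruddin from affine curves to Noetherian affine schemes of any dimension $d$. For each split, simple and simply connected group $G$, we find a Levi subgroup of least possible semisimple rank to which all $G$-bundles that are trivial over the residue fields can be reduced, and we prove a cancellation theorem. For $\ty E_8$ and $d=1,\dots,7$ the derived groups are $1,\ty A_1,\ty A_2,\ty D_4,\ty E_6,\ty E_7,\ty E_8$. As an application, generically trivial $G$-bundles on an arbitrary threefold over an algebraically closed field are Zariski locally trivial.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Serre \cite{Se}, a principal $\SL(n)$-bundle on a Noetherian affine scheme of dimension $d\leq n$ comes from an $\SL(d)$-bundle; in particular it is trivial if $d=1$. Harder \cite{Ha} extended the last statement to generically trivial bundles for split simply connected groups over Dedekind rings. Belkale and Fakhruddin \cite[Theorem 1.1]{BF} allowed singularities: on any affine curve over an algebraically closed field $k$, all principal bundles for a semisimple group $G$ are trivial once $|\pi_1(G)|$ is invertible in $k$.

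In higher dimension, Serre's theorem is complemented by the cancellation theorem of Bass \cite{Ba1}, and there are versions of these for symplectic and quadratic modules \cite{Ro,Ba2}. On \emph{smooth} affine varieties of dimension at most three, generically trivial bundles for $\ty G_2$ and for the spin groups have been studied using $\mathbb{A}^1$-homotopy theory \cite{AHW,We}.

In this paper we determine what the theorem of Belkale and Fakhruddin becomes in each dimension and for each type. No ground field is needed, and there is no condition on the singularities.

Call a principal $G$-bundle on $X$ \emph{pointwise trivial} if it is trivial over the residue field of every point of $X$, and write $\Hpt(X,G)$ for the set of isomorphism classes of such bundles. By Hensel's lemma these are the Nisnevich locally trivial bundles. Over an algebraically closed field the condition is automatic on curves if $G$ is connected reductive \cite{St1,BS}, and on surfaces if $G$ is semisimple and simply connected \cite{JHS}.

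Let $G$ be a split, simple and simply connected group over $\mathbb{Z}$. We will use a chain
$$1=G^{(1)}\subseteq G^{(2)}\subseteq G^{(3)}\subseteq\dots\subseteq G$$
of derived groups of standard Levi subgroups, defined in Section \ref{removing}. If $G$ has type $\ty A_r$, then $G^{(d)}$ has type $\ty A_{\min(r,d-1)}$. If $G$ has type $\ty C_r$, then $G^{(d)}$ has type $\ty C_{\min(r,\lfloor d/2\rfloor)}$. The other cases are as follows, with $\ty A_1$ and $\ty A_2$ spanned by long roots.
$$
\begin{array}{c|ccccccc}
 & d=1&2&3&4&5&6&\geq 7\\ \hline
\ty B_r,\ r\geq3&1&\ty A_1&\ty A_2&\multicolumn{4}{c}{\ty B_{\min(r,d)}}\\
\ty D_r,\ r\geq4&1&\ty A_1&\ty A_2&\multicolumn{4}{c}{\ty D_{\min(r,d)}}\\
\ty G_2&1&\ty A_1&\ty G_2&\ty G_2&\ty G_2&\ty G_2&\ty G_2\\
\ty F_4&1&\ty A_1&\ty A_2&\ty B_3&\ty F_4&\ty F_4&\ty F_4\\
\ty E_6&1&\ty A_1&\ty A_2&\ty D_4&\ty E_6&\ty E_6&\ty E_6\\
\ty E_7&1&\ty A_1&\ty A_2&\ty D_4&\ty E_6&\ty E_7&\ty E_7\\
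\ty E_8&1&\ty A_1&\ty A_2&\ty D_4&\ty E_6&\ty E_7&\ty E_8
\end{array}
$$

\begin{theorem}\label{main}
Let $d\geq 1$, let $X$ be a Noetherian affine scheme of dimension at most $d$, and let $G$ be split, simple and simply connected.
\begin{enumerate}
\item[(a)] Every pointwise trivial $G$-bundle on $X$ is induced from a pointwise trivial $G^{(d)}$-bundle.
\item[(b)] The map $\Hpt(X,G^{(d+1)})\to\Hpt(X,G)$ is bijective.
\end{enumerate}
\end{theorem}

For types $\ty A$ and $\ty C$ this is classical. The proof removes one simple root at a time. By induction there is a reduction on the completion of $X$ along a hypersurface off which the bundle is trivial. On the punctured completion, a general position lemma for Schubert cells expresses this reduction as a product of root elements, and such a product can be approximated on $X$.

Every entry of the table is best possible:

\begin{theorem}\label{sharp}
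Let $P$ be a parabolic subgroup of $G$ whose semisimple rank is less than the rank of $G^{(d)}$. There is a reduced affine scheme of dimension at most $d$, of finite type over a field of characteristic zero, carrying a Zariski locally trivial $G$-bundle which has no reduction to $P$.
\end{theorem}

For example, pointwise trivial $\ty E_8$-bundles always reduce to $\ty E_7$ in dimension six, whereas in dimension seven they need not reduce to any proper parabolic subgroup. The examples for exceptional groups come from torsion in the Chow ring of $G$, which we transfer to varieties of the right dimension by means of Nori's connectivity theorem. Our examples are singular, and their ground fields are not algebraically closed. We do not determine the optimal table for smooth varieties, or for varieties over an algebraically closed field.

In dimension one, all reductive groups can be treated. Here $\pi_1(G)$ denotes the cocharacter lattice modulo the coroot lattice.

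\begin{theorem}\label{curves}
Let $X$ be a Noetherian affine scheme of dimension at most one and $G$ a split reductive group. There is a bijection of pointed sets
$$\Hpt(X,G)\cong\Pic(X)\otimes\pi_1(G).$$
\end{theorem}

If $X$ is a curve over an algebraically closed field $k$, this classifies all $G$-bundles. For $n$ invertible in $k$ we have $\Pic(X)/n\subseteq H^2_{et}(X,\mu_n)=0$, so we recover \cite[Theorem 1.1]{BF}; compare also \cite[Section 3.3]{BF}.

Belkale and Fakhruddin also show that generically trivial bundles are Zariski locally trivial on reduced surfaces with smooth normalization \cite[Theorem 1.6]{BF}. For simply connected groups we can drop the condition on the singularities and go up one dimension:

\begin{theorem}\label{three}
Let $X$ be a scheme of finite type and dimension at most three over an algebraically closed field, and let $G$ be semisimple and simply connected. Let $E$ be a $G$-bundle which is trivial at the generic points of the three dimensional components of $X$. Then $E$ is Zariski locally trivial. If $X$ is affine and $G$ is simple, then $E$ is induced from an $\SL(2)$- or $\SL(3)$-bundle.
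\end{theorem}

Local triviality can fail in dimension four (Section \ref{example}), and for adjoint groups it can fail on normal surfaces \cite[Section 4.1]{BF}.

\section{Proof of Theorem 1.1}

In this section $G$ is any split reductive group over $\mathbb{Z}$, with maximal torus $T$, opposite Borel subgroups $B$ and $B^-$, roots $\Phi$, simple roots $\Delta$ and Weyl group $W$. For $I\subseteq\Delta$ we have the subsystem $\Phi_I$ with Weyl group $W_I$, the parabolic subgroup $P_I$, its Levi subgroup $L_I$, and the derived group $G_I$ of $L_I$. Let $W^I$ be the set of shortest representatives for $W/W_I$. For a ring $R$, let $\El(R)\subseteq G(R)$ be the subgroup generated by the root elements $x_\gamma(t)$, with $\gamma\in\Phi$ and $t\in R$.

\subsection{Removing a simple root}\label{removing}

\begin{defi}\label{removable}
Let $m\geq1$. A simple root $\alpha$ is \emph{$m$-removable} if there are an integer $n\geq m+1$ and a subdiagram $J$ of the Dynkin diagram such that
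\begin{enumerate}
\item $J$ has type $\ty A_{n-1}$ and $\alpha$ is an end vertex of $J$, or $J$ has type $\ty C_{n/2}$ and $\alpha$ is its short end vertex;
\item $J$ contains every vertex at distance at most $m-2$ from $\alpha$.
\end{enumerate}
We also declare the short simple root of $\ty G_2$ to be $2$-removable.
\end{defi}

Every simple root is $1$-removable. The following cases are read off from the diagrams. We use Bourbaki's numbering, and put $\ty C_1=\ty A_1$, $\ty D_3=\ty A_3$, $\ty E_5=\ty D_5$.
\begin{equation}\label{steps}
\begin{array}{c|c|c|c|c|c}
\Delta&\alpha&J&n&m&\Delta\setminus\{\alpha\}\\ \hline
\ty A_r&\alpha_1&\Delta&r+1&r&\ty A_{r-1}\\
\ty C_r,\ r\geq2&\alpha_1&\Delta&2r&2r-1&\ty C_{r-1}\\
\ty B_3&\alpha_3&\{2,3\}&4&3&\ty A_2\\
\ty B_r,\ \ty D_r,\ r\geq4&\alpha_1&\{1,\dots,r-1\}&r&r-1&\ty B_{r-1},\ \ty D_{r-1}\\
\ty E_r&\alpha_r&\{3,\dots,r\}&r-1&r-2&\ty E_{r-1}\\
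\ty F_4&\alpha_4&\{2,3,4\}&6&4&\ty B_3\\
\ty G_2&\alpha_1&&&2&\ty A_1
\end{array}
\end{equation}
For $G$ simple and simply connected, we define $G^{(d)}$ by deleting vertices according to \eqref{steps} for as long as $m\geq d$. For example, writing $m$ over each arrow,
$$\ty E_8\xrightarrow{6}\ty E_7\xrightarrow{5}\ty E_6\xrightarrow{4}\ty D_5\xrightarrow{4}\ty D_4\xrightarrow{3}\ty A_3\xrightarrow{3}\ty A_2\xrightarrow{2}\ty A_1\xrightarrow{1}1 .$$
This produces the types listed in the introduction.

Fix $\alpha\in\Delta$ and put $I=\Delta\setminus\{\alpha\}$. Suppose that $\omega$ is a character of $T$ with $\langle\omega,\alpha^\vee\rangle=1$ and $\langle\omega,\beta^\vee\rangle=0$ for $\beta\in I$. Such a character exists if the derived group of $G$ is simply connected. Put
$$H=\ker(\omega:L_I\to\mathbb{G}_m),\qquad Z=G/H.$$
Then $H$ is split reductive and $L_I=H\rtimes\alpha^\vee(\mathbb{G}_m)$. The scheme $Z$ is smooth over $\mathbb{Z}$, and affine since $H$ is reductive. We write $z_0$ for its base point, and $U^+$, $U^-$ for the unipotent radicals of $P_I$ and of its opposite.

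If $G$ is semisimple and simply connected, then $H=G_I$ is again so. Theorem \ref{main} therefore follows by repeated use of the next statement.

\begin{theorem}\label{onestep}
Suppose $\alpha$ is $m$-removable, and let $X$ be a Noetherian affine scheme. The map $\Hpt(X,H)\to\Hpt(X,G)$ is surjective if $\dim X\leq m$, and bijective if $\dim X\leq m-1$.
\end{theorem}

\subsection{The action of the elementary group}

In the first lemma $P=P_I$ may be any standard parabolic subgroup. The cells $B^-wP/P$, $w\in W^I$, stratify $G/P$, and the cell of $w$ has codimension $\ell(w)$. For $y\in(G/P)(R)$, let $S_w(y)\subseteq\Spec R$ be the inverse image of this cell.

\begin{lemma}\label{general}
Let $R$ be Noetherian and $y\in(G/P)(R)$. There is $e\in\El(R)$ such that $\hgt\fp\geq\ell(w)$ for all $w\in W^I$ and all $\fp\in S_w(ey)$.
\end{lemma}

\begin{proof}
Put
$$\epsilon_y(w)=\sup\{\ell(w)-\hgt\fp:\fp\in S_w(y)\}\in\mathbb{Z}\cup\{-\infty\}.$$
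We have to make all these numbers nonpositive.

Let $\beta$ be a simple root with reflection $s$. For $w\in W^I$, either $sw\in wW_I$ or $sw\in W^I$. In the first case the cell of $w$ is stable under $x_\beta$. The remaining elements of $W^I$ form pairs $\{v,sv\}$ with $\ell(sv)=\ell(v)+1$.

Let $K$ be a field, and take a $K$-point in the union of the two cells of such a pair. Its translate by $x_\beta(t)$, $t\in K$, stays in this union, and lies in the cell of $sv$ for at most one $t$. Indeed, the parabolic subgroup generated by $B^-$ and $x_\beta$ has Levi subgroup $L_{\{\beta\}}$, and its unipotent radical lies in $B^-$ and is normalized by $x_\beta$. So it is enough to consider points of the orbit $L_{\{\beta\}}vP/P\cong\mathbb{P}^1$. This line meets the cell of $sv$ only in $svP$, and the rest of it lies in the cell of $v$. The group $x_\beta(K)$ fixes $vP$ and acts freely on the other points, as required.

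Each $S_w(y)$ is locally closed, so it has finitely many minimal elements. Let $\fq_1,\dots,\fq_k$ be all of these, for $w$ belonging to a pair, ordered so that $\fq_i\not\subseteq\fq_j$ for $i<j$. There is $t\in R$ which avoids the exceptional value in the residue field of every $\fq_j$. For if $t$ does so for $i<j$ but fails at $\fq_j$, we add to it an element of $\bigcap_{i<j}\fq_i$ not in $\fq_j$. Put $y'=x_\beta(t)y$. We claim that for each pair
\begin{equation}\label{excess}
\epsilon_{y'}(v),\ \epsilon_{y'}(sv)\ \leq\ \max\bigl(\epsilon_y(v),\ \epsilon_y(sv)-1\bigr).
\end{equation}
Let $\fp\in S_v(y)\cup S_{sv}(y)$, and let $\fq\subseteq\fp$ be a minimal element of the same stratum. Then $\ell(v)-\hgt\fq$ is at most the right side of \eqref{excess}, and hence so is $\ell(v)-\hgt\fp$. If $\fp\in S_{sv}(y')$, then $\fp\neq\fq$ by the choice of $t$, so $\ell(sv)-\hgt\fp\leq\ell(v)-\hgt\fq$. This proves \eqref{excess}. For $w$ not in a pair, $\epsilon_{y'}(w)=\epsilon_y(w)$.

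Now suppose that $\mu=\max\epsilon_y$ is positive. Let $M=\epsilon_y^{-1}(\mu)$ and choose $w\in M$ of least length. Then $w\neq1$, so we can apply the construction with an $s$ such that $\ell(sw)<\ell(w)$. By \eqref{excess} we have $\epsilon_{y'}\leq\mu$, and $w$ is not in $M'=\epsilon_{y'}^{-1}(\mu)$ because $sw\notin M$. Moreover, every element of $M'\setminus M$ is longer than some element of $M$, hence longer than $w$. Repeating this, we remove the elements of $M$ in order of length until none is left. At that point $\max\epsilon$ has decreased, and we conclude by induction on $\mu$.
\end{proof}

We return to the notation of Theorem \ref{onestep}.

\begin{proposition}\label{transitive}
If $\alpha$ is $m$-removable and $R$ is a Noetherian ring of dimension at most $m-1$, then $\El(R)$ acts transitively on $Z(R)$.
\end{proposition}

\begin{proof}
Let $V$ be the Weyl module over $\mathbb{Z}$ with highest weight $\omega$ and highest weight vector $v_0$. The map $gH\mapsto gv_0$ sends a point $z\in Z(R)$ to a vector in $V\otimes R$. We refer to its components in the extremal weight spaces as the coordinates of $z$. At a prime where the image of $z$ in $G/P_I$ lies in the cell of $w$, the coordinate of weight $w\omega$ is nonzero, and the coordinate of weight $\omega$ is zero unless $w=1$.

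By Lemma \ref{general}, we may assume that only cells with $\ell(w)\leq m-1$ occur. The support of an element $w\neq1$ of $W^I$ is connected and contains $\alpha$. Hence, for $J$ as in Definition \ref{removable}, all these $w$ lie in $W_J$.

The weight spaces of $V$ with weights in $\omega+\mathbb{Z}J$ form a direct summand for $G_J$, namely the standard representation of $\SL(n)$ or $\Sp(n)$. Let $a_1,\dots,a_n$ be the coordinates of $z$ in this summand, in decreasing order of weights. The element of $W^I\cap W_J$ of length $i-1$ takes $\omega$ to the weight of $a_i$. Since $m\leq n-1$, we obtain the first of the following properties. The other two are clear from the matrices of the root elements.
\begin{enumerate}
\item $a_1,\dots,a_{n-1}$ generate the unit ideal.
\item For $1<i<n$, any multiple of $a_i$ can be added to $a_n$ by a root element which fixes $a_1$ and fixes $a_2,\dots,a_{n-1}$ modulo $a_1$.
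\item Any multiple of $a_1$ can be added to $a_n$ by a root element, and any multiple of $a_n$ can be added to $a_1$ by a root element.
\end{enumerate}
In the case of $\ty G_2$ and $m=2$, let $\beta$ be the long simple root. The same properties hold with $n=3$ for the coordinates of weights $\omega=2\alpha+\beta$, $\alpha+\beta$ and $\alpha$. Here we use $x_{-\beta}$ in (2) and $x_{\mp(\alpha+\beta)}$ in (3).

By (1) and (2) we can arrange that $a_n\equiv1$ modulo $a_1$. By (3) we can then make $a_n=1$, and finally $a_1=1$. Now $z$ lies over the open cell of $G/P_I$, so
$$z=u^-\alpha^\vee(\lambda)u^+z_0$$
with $u^\pm\in U^\pm(R)$ and $\lambda\in R^\times$. Since $\lambda=a_1=1$, we are done.
\end{proof}

\begin{remark}
For points of the orbit $G(R)z_0$, Proposition \ref{transitive} is a surjective stability statement for $K_1$. Such statements go back to Bass. They were proved case by case by Stein \cite{Sn}, Plotkin \cite{Pl} and others; see \cite{Gv} and the references there. The use of coordinates in a highest weight module, and the last step of the proof, are taken from that theory. Lemma \ref{general} replaces the separate calculations.
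\end{remark}

\subsection{Existence of reductions}

Together with Proposition \ref{transitive}, the following gives the surjectivity in Theorem \ref{onestep}. The idea of approximating through products of root groups is that of \cite{Ha} and \cite[Section 2]{BF}.

\begin{proposition}\label{patch}
Let $H\subseteq G$ be any reductive subgroup and let $d\geq1$. Suppose that $\El(R)$ is transitive on $(G/H)(R)$ for all Noetherian rings $R$ of dimension less than $d$. Then $\Hpt(X,H)\to\Hpt(X,G)$ is surjective for all Noetherian $X=\Spec A$ of dimension at most $d$.
\end{proposition}

\begin{proof}
Let $E$ be a pointwise trivial $G$-bundle. It suffices to find a section of the smooth affine $X$-scheme $\mathcal{Z}=E/H$. The resulting $H$-bundle will be pointwise trivial, because $G(K)$ is transitive on $(G/H)(K)$ for every field $K$.

We use induction on $\dim A$. By smoothness we may assume that $A$ is reduced, and then the case of dimension zero is clear. As $E$ is trivial at the generic points, it is trivial over $A_f$ for some nonzerodivisor $f$. Fix a trivialization, which identifies $\mathcal{Z}$ with $G/H$ over $A_f$. By induction $\mathcal{Z}$ has a point over $A/f$. This lifts to a point $z$ over the $f$-adic completion $\widehat A$.

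The ring $\widehat A$ is Noetherian of dimension at most $d$, and $f$ is a nonzerodivisor lying in all its maximal ideals. Hence $\dim\widehat A_f<d$, and we can write
$$z=x_{\gamma_1}(t_1)\cdots x_{\gamma_k}(t_k)H,\qquad t_i\in\widehat A_f .$$
Choose a closed embedding $\mathcal{Z}\subseteq\mathbb{A}^N_A$. Regarded as a function of the $t_i$, the right side is a morphism $\psi:\mathbb{A}^k_{A_f}\to\mathcal{Z}_{A_f}\subseteq\mathbb{A}^N_{A_f}$.

Give $\widehat A_f$ the ring topology in which the $f^n\widehat A$ form a basis of neighbourhoods of zero. Then $\psi$ is continuous, $\widehat A$ is open, and $A_f$ has dense image. So there is $t'\in A_f^k$ such that the image of $\psi(t')$ lies in $\widehat A^N$. Since $A_f/A\cong\widehat A_f/\widehat A$, the coordinates of $\psi(t')$ lie in $A$. They satisfy the equations of $\mathcal{Z}$ because $A\subseteq A_f$.
\end{proof}

\subsection{Uniqueness of reductions}

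For an ideal $\fa\subseteq A$, let $\El(A,\fa)$ be the normal subgroup of $\El(A)$ generated by the $x_\gamma(\fa)$. We need three lemmas, which use standard devices from the $K$-theory of rings: doubling along an ideal, commutator calculus, and clearing denominators.

\begin{lemma}\label{relative}
Suppose $\alpha$ is $m$-removable and $A$ is Noetherian of dimension at most $m-1$. If $z\in Z(A)$ is congruent to $z_0$ modulo $\fa$, then $z\in\El(A,\fa)z_0$.
\end{lemma}

\begin{proof}
The ring $R=A\times_{A/\fa}A$ is finite over $A$, and $(z,z_0)\in Z(R)$ since $Z$ is affine. Proposition \ref{transitive} gives $e_1=\prod x_{\gamma_i}(a_i)$ and $e_2=\prod x_{\gamma_i}(b_i)$, with $a_i\equiv b_i$ modulo $\fa$, such that $e_1z_0=z$ and $e_2z_0=z_0$. Then $e_1e_2^{-1}$ lies in $\El(A,\fa)$ and takes $z_0$ to $z$.
\end{proof}

\begin{lemma}\label{commutators}
Suppose $\Phi$ is irreducible of rank at least two, and let $t\in A$. Then $\El(A,t^9A)$ is contained in the group generated by the $x_\delta(tA)$ with $\delta\in\Phi\setminus\Phi_I$.
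\end{lemma}

\begin{proof}
Let $\gamma$ be a root. Let $\Psi$ be the intersection of $\Phi$ with a plane through $\gamma$, and suppose that $\Psi$ is irreducible of rank two. We first show:
\begin{itemize}
\item[$(*)$] $x_\gamma(t^3A)$ lies in the group generated by the $x_\delta(tA)$ with $\delta\in\Psi\setminus\{\pm\gamma\}$.
\end{itemize}
We can write $\gamma=\beta+j\sigma$ with $\beta,\sigma\in\Psi$ independent, $\beta-\sigma\notin\Psi$ and $j\in\{1,2\}$. If $\gamma$ is long in $\ty A_2$ or $\ty G_2$, take $\beta$ and $\sigma$ long. Otherwise take a suitable base of $\Psi$, with $\beta$ long. By Chevalley's formula, $[x_\beta(u),x_\sigma(t)]$ is a product of $x_\gamma(\pm ut^j)$ and of elements of $x_\delta(tA)$ with $\delta\in\Psi\setminus\{\pm\gamma\}$. Letting $u$ vary in $tA$ gives $(*)$.

By \cite[Theorem 2]{Va}, $\El(A,\fa)$ is generated as a group by the elements $x_{-\gamma}(a)x_\gamma(b)x_{-\gamma}(-a)$ with $\gamma\in\Phi$, $a\in A$ and $b\in\fa$. For $\fa=t^9A$, expand $x_\gamma(b)$ by $(*)$, with $t^3$ in place of $t$, and conjugate each factor using Chevalley's formula. This shows that $\El(A,t^9A)$ lies in the group generated by the $x_\gamma(t^3A)$, $\gamma\in\Phi$.

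It remains to deal with $\gamma\in\Phi_I$. The roots orthogonal to all of $\Phi\setminus\Phi_I$ form a $W$-stable set, which is empty by irreducibility. So some root outside $\Phi_I$ is not orthogonal to $\gamma$. The plane spanned by it and $\gamma$ meets $\Phi_I$ only in $\pm\gamma$, and we apply $(*)$ to this plane.
\end{proof}

Let $A$ be Noetherian and $f\in A$, and choose $n_0$ such that $f^{n_0}A\to A_f$ is injective. Let $Y$ be an affine $A$-scheme of finite type with a base point in $Y(A)$. Write $Y[n]\subseteq Y(A)$ for the set of points congruent to the base point modulo $f^n$. For $n\geq n_0$ we may regard $Y[n]$ as a subset of $Y(A_f)$.

\begin{lemma}\label{denominators}
If $\phi:Y_{A_f}\to Y'_{A_f}$ preserves base points, there is $c\geq0$ such that $\phi(Y[n+c])\subseteq Y'[n]$ for all $n\geq n_0$.
\end{lemma}

\begin{proof}
Embed $Y$ and $Y'$ in affine spaces, with the base points at the origins. Then $\phi$ is given by polynomials without constant term, whose coefficients lie in $f^{-c}A$ for some $c$. So the image of a point of $Y[n+c]$ has coordinates in $f^nA$. The equations of $Y'$ have no constant term, so their values at these coordinates lie in $f^nA$. These values vanish in $A_f$, hence in $A$.
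\end{proof}

\begin{proof}[Proof of injectivity in Theorem \ref{onestep}]
If $m=1$ then $X$ is Artinian, and all pointwise trivial bundles are trivial. So let $m\geq2$. The component of $\Phi$ containing $\alpha$ then has rank at least two. The root groups of the other components act trivially on $Z$, and may be ignored below.

Let $X=\Spec A$ and let $F$ be a pointwise trivial $H$-bundle. Twisting $G$, $U^\pm$ and $Z$ by $F$ gives a group scheme $\mathcal{G}$, subgroups $\mathcal{U}^\pm$, and a $\mathcal{G}$-scheme $\mathcal{Z}$ with base point $z_0$. The classes of $H$-bundles inducing the same $G$-bundle as $F$ correspond to the orbits of $\mathcal{G}(A)$ on $\mathcal{Z}(A)$. We show that the subgroup $\Gamma(A)$ generated by $\mathcal{U}^+(A)$ and $\mathcal{U}^-(A)$ is already transitive.

By Noetherian induction we may assume that $A\neq0$ and that this holds for all proper quotients of $A$. The groups $\mathcal{U}^\pm$ are successive extensions of vector groups \cite[XXVI, 2.1]{SGA3}. Hence $\Gamma(A)\to\Gamma(A/\fa)$ is surjective for every ideal $\fa$.

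The bundle $F$ is trivial over the Artinian local ring at a minimal prime, and so over $A_f$ for some $f$ which is not nilpotent. A trivialization identifies $\mathcal{Z}$ with $Z$ and $\mathcal{U}^\pm$ with $U^\pm$ over $A_f$, compatibly with base points and actions. Choose $c$ as in Lemma \ref{denominators} for these isomorphisms and their inverses, and put $n=n_0+c$.

Let $z\in\mathcal{Z}(A)$. Using the induction hypothesis for $A/f^{9n+c}$, we may assume that $z\in\mathcal{Z}[9n+c]$. Then $z$ corresponds to a point $z'\in Z[9n]$. By Lemmas \ref{relative} and \ref{commutators},
$$z'=u_1\cdots u_kz_0,\qquad u_i\in U^\pm[n].$$
Each $u_i$ corresponds to an element $\tilde u_i\in\mathcal{U}^\pm[n_0]$. The points $z$ and $\tilde u_1\cdots\tilde u_kz_0$ both lie in $\mathcal{Z}[n_0]$ and agree over $A_f$, so they are equal.
\end{proof}

This completes the proofs of Theorems \ref{onestep} and \ref{main}.

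\section{Proof of Theorem 1.2}

Now $G$ is split, simple and simply connected, and $P=P_I$ with $I\subseteq\Delta$ arbitrary.

\subsection{Bundles on a double cone}

Let $Y=\Spec R$ be an integral affine variety of dimension $e$ over a field $K$, and let $g\in G(R)$. Choose generators $r_1,\dots,r_k$ of $R$, and let $C$ be the spectrum of the subring $K[t,tr_1,\dots,tr_k]$ of $R[t]$. This is a variety of dimension $e+1$. The natural map
$$h:Y\times\mathbb{A}^1\to C$$
is a closed embedding on $Y\times\{1\}$ and contracts $Y\times\{0\}$ to a $K$-point.

Let $X$ be obtained by gluing two copies of $C$ along $Y=Y\times\{1\}$. It is reduced, affine, of finite type over $K$, and of dimension $e+1$. Let $E_g$ be the $G$-bundle obtained by gluing the trivial bundles on the two copies by means of $g$ (Milnor patching, see \cite[Th\'eor\`eme 2.2]{Fe}). Since $G$ is simply connected, $g$ is locally on $Y$ a product of root elements, and so it lifts locally to $C$. Hence $E_g$ is Zariski locally trivial.

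A $P$-reduction of $E_g$ is a pair of maps $s_1,s_2:C\to G/P$ with $s_2=gs_1$ on $Y$. We give two ways of choosing $(Y,g)$ so that there is no such pair.

\subsection{Obstructions from Chow groups}

We take Chow groups of $G$ and of $\mathcal{B}=G/B$ over $\mathbb{C}$. Recall that $\CH^*(G)$ is the quotient of $\CH^*(\mathcal{B})$ by the ideal generated by $\Pic(\mathcal{B})$ \cite{Gr}.

We use the following case of Nori's connectivity theorem \cite[Theorem 4]{No}. Consider the smooth complete intersections of dimension $e$ cut out on a smooth complex projective variety $\mathcal{B}$ by hypersurfaces of sufficiently large degree. Let $S'$ be a variety with a smooth map to their parameter space, and let $\mathcal{Y}_{S'}\subseteq\mathcal{B}\times S'$ be the pull back of the universal family. Then
$$H^{2e}(\mathcal{B}\times S',\mathbb{Q})\to H^{2e}(\mathcal{Y}_{S'},\mathbb{Q})$$
is injective.

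\begin{lemma}\label{nori}
Let $0<e<\dim\mathcal{B}$. There are a field $K\supseteq\mathbb{C}$, a smooth integral affine $K$-variety $Y$ of dimension $e$, and a map $g:Y\to G$ such that $g^*:\CH^e(G)\to\CH^e(Y)$ is an isomorphism.
\end{lemma}

\begin{proof}
Choose very ample line bundles $\mathcal{L}_1,\dots,\mathcal{L}_k$ generating $\Pic(\mathcal{B})$, and a large integer $a$. Put
$$S=H^0(\mathcal{B},\mathcal{L}_1^{a})^{\dim\mathcal{B}-e}\times\prod_iH^0(\mathcal{B},\mathcal{L}_i),\qquad K=\mathbb{C}(S).$$
Let $\mathcal{Y}\subseteq\mathcal{B}\times S$ be the common zero scheme of the sections of $\mathcal{L}_1^a$, and let $\mathcal{D}_i\subseteq\mathcal{Y}$ be the zero scheme of the section of $\mathcal{L}_i$. Let $\overline Y$ and $D_i$ be their generic fibres over $S$. Since $\mathcal{Y}$ and the $\mathcal{D}_i$ are vector bundles over $\mathcal{B}$, the ring $\CH^*(\mathcal{B})$ surjects onto $\CH^*(\overline Y)$ and onto each $\CH^*(D_i)$.

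A class in $\CH^e(\mathcal{B})$ which vanishes on $\overline Y$ vanishes on $\mathcal{Y}_{S'}$ for some dense open $S'\subseteq S$. By Nori's theorem its image in $H^{2e}(\mathcal{B},\mathbb{Q})$ is zero, and so the class is zero. Thus $\CH^e(\mathcal{B})\cong\CH^e(\overline Y)$.

Put $Y=\overline Y\setminus\bigcup D_i$, which is affine. The localization sequence and the projection formula give
$$\CH^e(Y)=\CH^e(\mathcal{B})\Big/\sum_ic_1(\mathcal{L}_i)\CH^{e-1}(\mathcal{B})=\CH^e(G).$$
All line bundles on $\mathcal{B}$ become trivial on the affine scheme $Y$, and therefore so does the $B$-bundle $G\to\mathcal{B}$. Hence $Y\to\mathcal{B}$ lifts to the required map $g$.
\end{proof}

\begin{proposition}\label{chow}
Let $(Y,g)$ be as in Lemma \ref{nori}. If $\CH^e(G)/p\neq0$ and $\CH^e(G_I)/p=0$ for some prime $p$, then $E_g$ has no $P$-reduction.
\end{proposition}

\begin{proof}
Suppose $(s_1,s_2)$ is a reduction. Every $K$-point of $G/P$ is a translate of the base point by a product of root elements, so it is joined to the base point by a map from $\mathbb{A}^1$. Using $h$, we see that each $s_i|_Y$ is joined to the constant map at the base point by a chain of $\mathbb{A}^1$-homotopies. As $s_2=gs_1$, the same holds for the composite $\bar g:Y\to G\to G/P$. Since $Y$ is smooth, $\bar g^*$ kills $\CH^{>0}(G/P)$.

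By the Leray--Hirsch theorem, the quotient of $\CH^*(\mathcal{B})$ by the ideal generated by $\CH^{>0}(G/P)$ is $\CH^*(P/B)$. Dividing further by divisor classes gives $\CH^*(G_I)$, as $P/B$ is the flag variety of $G_I$. So the surjection $\CH^e(\mathcal{B})\to\CH^e(Y)\cong\CH^e(G)$ factors through $\CH^e(G_I)$, which is a contradiction.
\end{proof}

The rings $\CH^*(G)/p$ are known \cite[Table 2]{Ka}, and they satisfy the K\"unneth formula. We need the following facts about simple, simply connected groups.
\begin{enumerate}
\item[(K3)] $\CH^{>0}=0$ in types $\ty A$ and $\ty C$, and $\CH^3/2\neq0$ in all other types.
\item[(K4)] $\CH^{>0}/3=0$ in the classical types, and $\CH^4/3\neq0$ for $\ty F_4$, $\ty E_6$, $\ty E_7$, $\ty E_8$.
\item[(K5)] $\CH^5/2=0$ for $\ty E_6$, and $\CH^5/2\neq0$ for $\ty E_7$, $\ty E_8$.
\item[(K6)] $\CH^{>0}/5=0$ except for $\ty E_8$, where $\CH^6/5\neq0$.
\end{enumerate}
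Through Proposition \ref{chow}, fact (K$e$) yields examples of dimension $e+1$.

\subsection{Obstructions from real points}

Let $K=\mathbb{R}$, and suppose that $M=Y(\mathbb{R})$ is a compact connected manifold. The two copies of $h$, restricted to $M\times[0,1]$, give a map from the suspension $\Sigma M$ to $X(\mathbb{R})$. The pull back of $E_g$ is the $G(\mathbb{R})$-bundle $\xi_g$ with clutching function $g$.

If $E_g$ has a $P$-reduction, then $\xi_g$ reduces to $P(\mathbb{R})$. It then reduces to $G_I(\mathbb{R})$, because $\Sigma M$ is simply connected and the components of $P(\mathbb{R})/G_I(\mathbb{R})$ are contractible. As $G(\mathbb{R})$ is connected, $g$ is in that case homotopic to a map $M\to G_I(\mathbb{R})$.

We use the classical reflection maps.
\begin{itemize}
\item For $d\geq2$, let $Y$ be the complement of $\sum y_i^2=0$ in $\mathbb{P}^{d-1}_{\mathbb{R}}$. Put $g_d(y)=\rho_y\rho_{e_1}\in\SL(d)$, where $\rho_y$ is the orthogonal reflection along $y$.
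\item For $j\geq1$, let $Y$ be the real variety of pairs $(\lambda,\pi)$, with $\lambda\in\mathrm{U}(1)$ and $\pi$ a hermitian projector of rank one on $\mathbb{C}^j$. It has dimension $2j-1$. Put $g'_{2j}(\lambda,\pi)=1+(\lambda-1)\pi\in\mathrm{U}(j)\subseteq\Sp(2j)$.
\end{itemize}
In both cases the subscript is the dimension $d$ of $X$. The first column of the matrix is a map $M\to S^{d-1}$ for which all points but one have exactly one preimage, so it has odd degree. Hence the associated real vector bundle of rank $d$ on $\Sigma M$ has Stiefel--Whitney class $w_d\neq0$. Note that $w_d$ is additive on $\Sigma M$, since cup products vanish on a suspension.

\subsection{Conclusion of the proof}

Assume that $|I|$ is less than the rank of $G^{(d)}$. It suffices to treat those $d\geq2$ for which $G^{(d)}\neq G^{(d-1)}$.

\subsubsection{Type $\ty A_r$, with $d\leq r+1$}
Here $G_I=\prod\SL(a_i)$ with all $a_i<d$. By additivity, $w_d$ of the standard representation vanishes for every $G_I(\mathbb{R})$-bundle on $\Sigma M$. So we may take $g=g_d$.

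\subsubsection{Type $\ty C_r$, with $d=2j\leq2r$}
Here $G_I=\prod\SL(a_i)\times\Sp(2b)$ with $a_i\leq j$ and $b<j$. On $G_I$ the standard representation splits into pieces of dimension less than $d$. So we may take $g=g'_d$.

\subsubsection{The other types, with $d=2,3$}
The group $G$ contains a subgroup $\SL(3)$ generated by long root groups. The circle $\mathrm{SO}(2)$ in a long root $\SL(2)$ is nonzero in $\pi_1(G(\mathbb{R}))$ (see \cite[Section 7]{St2}). The map $g_2$ is a homeomorphism onto this circle, which settles $d=2$.

The map $g_3$ restricts to $g_2$ on $\mathbb{RP}^1$, so it is nonzero on $\pi_1(\mathbb{RP}^2)=\mathbb{Z}/2$. If $|I|\leq1$ then $\pi_1(G_I(\mathbb{R}))$ is torsion free, so $g_3$ is not homotopic to a map into $G_I(\mathbb{R})$. This settles $d=3$, and completes the case of $\ty G_2$.

\subsubsection{Types $\ty B_r$ and $\ty D_r$, with $4\leq d\leq r$}
Here $G_I$ is the product of groups $\SL(a_i)$ and of a standard spin subgroup of rank $b\geq0$, where $\sum(a_i-1)+b<d$. If some $a_i\geq d$, then $G_I=\SL(d)$ and we use (K3).

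Otherwise take $g=g_d$, with $\SL(d)\subseteq G$ embedded hyperbolically. The bundle of quadratic spaces associated to $\xi_g$ has a maximal negative definite subbundle, unique up to isomorphism; we choose the sign of the form so that this has rank $r$. It is the sum of the rank $d$ bundle defined by $g_d$ and a trivial bundle, so it has $w_d\neq0$. A reduction to $G_I(\mathbb{R})$ would write it as a sum of bundles of ranks $a_i$ and $b$ and a trivial bundle, forcing $w_d=0$.

\subsubsection{Types $\ty B_3$, $\ty F_4$ and $\ty E_r$, with $d\geq4$}
If $d=4$, all factors of $G_I$ have type $\ty A$ or $\ty C$, and we use (K3). If $d=5$, all factors are classical, and we use (K4). If $d=6$, then $G$ has type $\ty E_7$ or $\ty E_8$. Either all factors of $G_I$ are classical and we use (K4), or $G_I$ has type $\ty E_6$ and we use (K5). If $d=7$, then $G$ has type $\ty E_8$ and we use (K6). \qed

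\section{Proofs of Theorems 1.3 and 1.4}

\subsection{Proof of Theorem 1.3}

Suppose first that the derived group $G'$ is simply connected, that is, $\pi_1(G)$ is torsion free. For $H$ as in Section \ref{removing}, the cocharacter lattice of $T$ is the direct sum of that of $T\cap H$ and $\mathbb{Z}\alpha^\vee$. So $\pi_1(H)=\pi_1(G)$, and we may remove all the simple roots in turn. We end with a torus $D\subseteq G$ which maps isomorphically onto $G/G'$. By Theorem \ref{onestep} with $m=1$, the map
$$\Pic(X)\otimes\pi_1(G)=H^1(X,D)\to\Hpt(X,G)$$
is surjective. The projection to $G/G'$ provides a left inverse, so it is bijective.

In general, choose a central extension $1\to N\to\widetilde G\to G\to1$, where $N$ is a split torus and $\widetilde G$ is split reductive with simply connected derived group.

Let $R$ be Artinian. By Lemma \ref{general} with $P=B$, any point of $(G/T)(R)$ can be moved by $\El(R)$ so that it lies over the open cell of $G/B$. It then has the form $u^-u^+T$, with $u^-$ and $u^+$ in the unipotent radicals of $B^-$ and $B$. So $\El(R)$ is transitive on $(G/T)(R)$. By Proposition \ref{patch}, every pointwise trivial $G$-bundle on $X$ comes from a $T$-bundle.

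The extension $\widetilde G\to G$ splits over $T$, so $\Hpt(X,\widetilde G)\to\Hpt(X,G)$ is surjective. Its fibres are the orbits of $H^1(X,N)=\Pic(X)\otimes\pi_1(N)$, which acts on $\Pic(X)\otimes\pi_1(\widetilde G)$ by translations. Since $\pi_1(G)=\pi_1(\widetilde G)/\pi_1(N)$, the theorem follows. \qed

\subsection{Proof of Theorem 1.4}

We may assume that $X$ is affine and $G$ is simple. Principal $G$-bundles are trivial over every finitely generated extension of transcendence degree at most two of the ground field, in any characteristic \cite{St1,BS,JHS}. Hence $E$ is pointwise trivial, and it reduces to $G^{(3)}$ by Theorem \ref{main}. This group is $\SL(2)$ or $\SL(3)$ unless $G$ has type $\ty G_2$.

In that case we use the embedding $G\subseteq\Spin(7)$, which induces an isomorphism $G/\SL(3)\cong\Spin(7)/\Spin(6)$ \cite[Section 2.3]{AHW}. By Theorem \ref{main}, the $\Spin(7)$-bundle induced from $E$ reduces to the long root $\SL(3)$, and hence to $\Spin(6)$. So $E/\SL(3)$ has a section.

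Finally, $\SL(n)$-bundles are Zariski locally trivial. \qed

\subsection{An example}\label{example}

Let $R=\mathbb{C}[t_1^{\pm1},t_2^{\pm1},t_3^{\pm1}]$ and $R'=R[\sqrt{t_1}]$. The octonion algebra $(t_1,t_2,t_3)$ defines a $\ty G_2$-bundle over $R$. It is trivial over $R'$ but not over the fraction field of $R$. Pull it back to the integral fourfold
$$X=\Spec\bigl(R+uR'[u]\bigr).$$
The function field of $X$ contains $R'$, so the pull back is generically trivial. It is nontrivial at the generic point of the closed subscheme $\Spec R\subseteq X$ defined by the ideal $uR'[u]$, and so it is not Zariski locally trivial. Thus the bound on the dimension in Theorem \ref{three} cannot be raised, even when the normalization of $X$ is smooth.

\end{document}
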